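\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\coind}{\operatorname{coind}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cb}{\overline{\mathcal{C}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\XT}{X^{\mathcal{T}}}

\subjclass[2020]{18G80, 16G20, 13F60}
\keywords{cluster category, cluster-tilting subcategory, cluster character, Ptolemy relation}

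\begin{document}
\title[Short proofs for completed discrete cluster categories]{Short proofs for completed discrete cluster categories of type $\mathbb{A}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paquette and Y{\i}ld{\i}r{\i}m completed the discrete cluster categories of type $\mathbb{A}$, classified the cluster-tilting subcategories of the completion, and proved an exchange formula for the associated cluster characters. We give simpler proofs of both theorems in their original generality. The classification comes from a pigeonhole argument applied to an approximation. The exchange formula is reduced, by removing ears from a finite polygon, to a case in which it amounts to sorting the submodules of one module into two classes.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a disk, and let $M$ be an infinite discrete set of points on its boundary with finitely many accumulation points, all two-sided. Igusa and Todorov \cite{IT} attached to $(S,M)$ a $2$-Calabi-Yau triangulated category whose indecomposable objects are the arcs between points of $M$. Paquette and Y{\i}ld{\i}r{\i}m \cite{PY} enlarged it to a triangulated category $\Cb$ in which arcs may also end at accumulation points. They proved two main theorems about $\Cb$. The first says that its cluster-tilting subcategories are the completions of the triangulations having a two-sided fountain at every accumulation point. The second is the exchange formula for a cluster character which counts possibly infinite dimensional submodules.

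\medskip

In this paper, we reprove these two results, as Theorems~\ref{cts} and~\ref{exchange}. The classification is complete at the end of Section~\ref{sec:ct}. Its proof in \cite{PY} goes through the possible ways in which arcs accumulate, and relies on the classification of Gratz, Holm and J{\o}rgensen \cite{GHJ} for the uncompleted category. We need neither. Instead, an approximation of an arc $X$ provides finitely many points meeting all the arcs of the subcategory that cross $X$, and the pigeonhole principle then produces the fountains. Conversely, fountains allow us to round each arc of the subcategory to one of finitely many. This rounding gives the approximations, and also the finiteness properties needed to define the character. The proof of the exchange formula in \cite{PY} adapts Palu's analysis \cite{P} of maps between Grassmannians and their fibres. Ours is an induction on the size of a polygon. We also check that the character has finite coefficients. No result of \cite{PY} is used: we start from the description of the uncompleted category in Section~\ref{sec:discrete} and from general facts recalled where they are needed.

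\medskip

Several of our ingredients have earlier sources. Describing limit arcs by colimits goes back to Fisher \cite{F}, and was developed by Cummings and Gratz \cite{CG}. The description of morphisms in Section~\ref{sec:completion} is known \cite{PY,Fr,FJS}, and we only give a short derivation of it. The finiteness of approximations is already used to constrain families of arcs in \cite{HJ,GHJ,PY}. The additivity of the index is due to Palu \cite{P}, with generalizations in \cite{JS,FJS}. Lemma~\ref{firstcase} follows the treatment of shifted projectives by Caldero and Keller \cite{CK}, and the torus argument for the multiplication formula is the one in \cite{DWZ}. Induction on ears goes back to Conway and Coxeter \cite{CC}; for the passage from the Ptolemy relations along a triangulation to all of them, compare \c{C}anak\c{c}\i\ and J{\o}rgensen \cite{CJ}. Finally, \c{C}anak\c{c}\i, Kalck and Pressland \cite{CKP} have classified the cluster-tilting subcategories for an extriangulated substructure of $\Cb$, and Esentepe and Faber \cite{EF} have applied the methods of \cite{PY} to infinite friezes.

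\section{The disk with marked points}

Let $S$ and $M$ be as above. We call the points of $M$ \emph{regular}, and let $\Mb$ be the union of $M$ and its accumulation points. Intervals such as $[a,b)$ are subsets of $\Mb$, read counter-clockwise. A regular point $a$ has a predecessor $a^-$ and a successor $a^+$. For an accumulation point $z$, we put $z^-=z^+=z$.

An \emph{arc} is a pair $\{a,b\}\subset\Mb$ with $b\notin\{a^-,a,a^+\}$. It is \emph{ordinary} if both endpoints are regular, and a \emph{limit arc} otherwise. It \emph{crosses} the arcs joining $(a,b)$ to $(b,a)$. Crossing is an open condition: an arc which crosses the limit of a sequence of arcs crosses almost all terms of that sequence.

\begin{definition}
Let $E$ be a set of ordinary arcs. It has a \emph{two-sided fountain} at an accumulation point $z$, with \emph{base} $b\in M$, if the points joined to $b$ by arcs of $E$ accumulate to $z$ from both sides. The \emph{geometric completion} $\overline{E}$ consists of $E$ and all arcs that are limits of sequences in $E$.
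\end{definition}

\begin{lemma}\label{completion}
Let $E$ be a set of pairwise non-crossing ordinary arcs having a two-sided fountain, with base $b_z$, at each accumulation point $z$.
\begin{enumerate}[\rm(a)]
\item The arcs $\{b_z,z\}$ are the only limit arcs crossing no arc of $E$, and $\overline{E}$ is obtained by adding them to $E$.
\item An arc crossing no arc of $E$ crosses no arc of $\overline{E}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Openness gives (b), and hence no arc of $\overline{E}$ crosses an arc of $E$. Clearly $\{b_z,z\}\in\overline{E}$, while an arc $\{z,y\}$ with $y\ne b_z$ crosses the fountain on one side of $z$. An ordinary arc of $\overline{E}$ lies in $E$ because $M$ is discrete.
\end{proof}

\section{Discrete cluster categories of type $\mathbb{A}$}\label{sec:discrete}

Fix an algebraically closed field $k$, and write $D=\Hom_k(-,k)$. The category $\C_{(S,M)}$ of Igusa and Todorov is a Hom-finite Krull-Schmidt $2$-Calabi-Yau triangulated $k$-category with the following properties; see \cite[Section 2.4]{IT} and \cite[Section 2]{GHJ}. Here all points are regular, and a pair of neighbouring points stands for the zero object.
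\begin{enumerate}[(C1)]
\item The isomorphism classes of indecomposable objects are the arcs, and $\{a,b\}[1]=\{a^-,b^-\}$.
\item The space $\Hom(\{a,b\},Y)$ is one dimensional if $Y=\{c,d\}$ with $c\in[a,b^-)$ and $d\in[b,a^-)$. It is zero for all other arcs $Y$.
\item For such $c,d$, every morphism $\{a,b\}\to\{c,d\}$ factors through every arc $\{s,t\}$ with $s\in[a,c]$ and $t\in[b,d]$.
\item For distinct points $a_1,a_2,a_3,a_4$ in cyclic order, there is a non-split exact triangle
\[\{a_1,a_3\}\to\{a_2,a_3\}\oplus\{a_4,a_1\}\to\{a_2,a_4\}\to\{a_1,a_3\}[1].\]
\end{enumerate}

\section{The completed category}\label{sec:completion}

We recall the construction of \cite{PY}. Replace each accumulation point by an interval containing new marked points ordered as $\mathbb{Z}$. This gives a marked disk $(S',M')$ and a collapsing map $\pi:M'\to\Mb$, which satisfies $\pi(a^\pm)=\pi(a)^\pm$. Put $\C=\C_{(S',M')}$, and let $\D$ be the additive subcategory generated by the arcs lying in a single fibre of $\pi$. These are exactly the arcs of $M'$ crossing no arc with both endpoints in $M$. Thus $\D$ is the orthogonal of a family stable under shifts, and is thick. The \emph{completion} is the Verdier quotient $\Cb=\C/\D$.

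\begin{proposition}\label{model}
The category $\Cb$ is Hom-finite and Krull-Schmidt. Properties {\rm(C1)}, {\rm(C2)} and {\rm(C3)} hold in $\Cb$ for all arcs of $\Mb$, and {\rm(C4)} holds for regular points. For an ordinary arc $T$, there is an isomorphism of functors $\Hom(-,T[2])\cong D\Hom(T,-)$ on $\Cb$.
\end{proposition}

\begin{proof}
Let $Y=\{c,d\}$ be an arc of $M'$ outside $\D$. Let $c_n$ be the $n$-th successor of $c$ if $c$ lies in an infinite fibre, and let $c_n=c$ otherwise. Define $d_n$ likewise. By (C4), there are triangles
\[\{c_i^+,d_j^+\}\to\{d,d_j^+\}\oplus\{c,c_i^+\}\to Y\to\{c_i,d_j\}\qquad(i,j\ge0)\]
with second term in $\D$. So arcs with the same image under $\pi$ are isomorphic in $\Cb$. Moreover, the arcs $Y_n=\{c_n,d_n\}$ are linked by non-zero morphisms $Y_n\to Y_{n+1}$ which become invertible in $\Cb$.

The cohomological functor $H=\varinjlim\Hom_\C(-,Y_n)$ vanishes on $\D$ by (C2), since the endpoints of $Y_n$ eventually leave any finite part of an infinite fibre. It follows that the natural map $H(X)\to\Hom_{\Cb}(X,Y)$ is bijective. Indeed, it is onto because $H$ inverts the denominator of any fraction $X\leftarrow X'\to Y$, and it is injective because a morphism vanishing in $\Cb$ factors through $\D$.

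Let $X=\{a,b\}$ lie outside $\D$. For large $n$, we have $c_n\in[a,b^-)$ if and only if $\pi(c)\in[\pi(a),\pi(b)^-)$, and similarly for the other endpoint. When both conditions hold, the transition maps are bijective by (C3). This proves (C2) in $\Cb$. For (C3), lift all endpoints using one fixed point in each fibre. The two conditions then hold for all $n\geq 0$, so $\Hom_\C(X,Y)=\Hom_{\Cb}(X,Y)$, and we can factor in $\C$.

Every object of $\Cb$ is now a finite sum of arcs of $\Mb$, each with endomorphism ring $k$. The arcs to which $\{a,b\}$ maps non-trivially determine the two intervals in (C2), hence $a$ and $b$. This proves (C1) and the first assertion. Finally, an ordinary arc is orthogonal to $\D$ on both sides, so the morphisms to and from it are unchanged in the quotient \cite[Proposition II.2.3.3]{V}. Hence (C4) and the duality are inherited from $\C$.
\end{proof}

From now on, we work in $\Cb$ and write $\Ext^1(X,Y)=\Hom(X,Y[1])$. The condition in (C2) says that $a\le c<b\le d<a$ cyclically, with $c^+\ne b$ and $d^+\ne a$. Therefore, (C2) and (C3) are preserved if we reflect the disk and reverse all morphisms.

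\begin{corollary}\label{ext}
Let $X,Y$ be arcs.
\begin{enumerate}[\rm(a)]
\item If they cross, then $\Ext^1(X,Y)\cong k$. If they neither cross nor share an accumulation point, then $\Ext^1(X,Y)=0$.
\item Let $X=\{z,b\}$ and $Y=\{z,d\}$, with $z$ an accumulation point. If $b\ne d$, then exactly one of $\Ext^1(X,Y)$ and $\Ext^1(Y,X)$ is non-zero. If $b=d$ is regular, then both vanish.
\item If they do not cross and $\Hom(X,Y)\ne0$, then they share an endpoint.
\end{enumerate}
\end{corollary}

\begin{proof}
By (C2), $\Ext^1(\{a,b\},Y)\ne0$ if and only if $Y$ joins $[a^+,b)$ to $[b^+,a)$. This gives (a). In (b), the condition reads $d\in[b^+,z)$. Part (c) is immediate from (C2).
\end{proof}

\section{Cluster-tilting subcategories}\label{sec:ct}

Subcategories are assumed full, additive, and closed under direct summands and isomorphisms. We identify them with their sets of arcs. A \emph{right $\T$-approximation} of $X$ is a morphism $T\to X$ with $T\in\T$ through which all morphisms from $\T$ to $X$ factor. Left approximations are dual.

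\begin{definition}\label{defct}
A subcategory $\T$ of $\Cb$ is \emph{cluster-tilting} if
\begin{enumerate}[(i)]
\item each of the conditions $\Ext^1(\T,X)=0$ and $\Ext^1(X,\T)=0$ is equivalent to $X\in\T$, and
\item every object has a left and a right $\T$-approximation.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem 4.4]{PY}}]\label{cts}
Let $\T$ be a subcategory of $\Cb$, and let $E$ be its set of ordinary arcs. Then $\T$ is cluster-tilting if and only if
\begin{enumerate}[\rm(1)]
\item $E$ is a maximal set of pairwise non-crossing ordinary arcs,
\item $E$ has a two-sided fountain at every accumulation point, and
\item $\T=\overline{E}$.
\end{enumerate}
\end{theorem}

The proof rests on three lemmas. The first two give the necessity of the conditions.

\begin{lemma}\label{basic}
Let $\T$ be cluster-tilting.
\begin{enumerate}[\rm(a)]
\item The arcs of $\T$ do not cross, and each accumulation point lies on at most one of them.
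\item An arc which has a regular endpoint and crosses no arc of $\T$ lies in $\T$.
\item For each arc $X$, some finite set $V\subset\Mb$ contains an endpoint of every arc of $\T$ crossing $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Corollary~\ref{ext}. For an arc $X$ as in (b), at most one arc of $\T$ shares an accumulation point with $X$. By Corollary~\ref{ext}, one of $\Ext^1(\T,X)$ and $\Ext^1(X,\T)$ vanishes, so $X\in\T$.

For (c), take a right approximation $T_1\oplus\dots\oplus T_n\to X[1]$, where the $T_i$ are arcs, and let $V$ be the set of their endpoints. An arc $T\in\T$ crossing $X$ maps non-trivially to $X[1]$, hence to some $T_i$. It shares an endpoint with $T_i$ by Corollary~\ref{ext}(c).
\end{proof}

\begin{lemma}\label{fountain}
Let $\T$ be cluster-tilting and let $z$ be an accumulation point. Then the ordinary arcs of $\T$ have a two-sided fountain at $z$, whose base $b$ satisfies $\{b,z\}\in\T$.
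\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(a), we can choose $p\ne z$ such that the points of $[p,z)$ are regular and none is joined to $z$ in $\T$. Let $J$ be the set of points of $(p,z)$ that are joined in $\T$ to a point of $(z,p)$.

Suppose that $J$ is finite, and let $q$ be the last point of $J\cup\{p\}$ in $[p,z)$. Since $\{q,z\}\notin\T$, Lemma~\ref{basic}(b) gives an arc $\{s,t\}\in\T$ with $s\in(q,z)$ and $t\in(z,q)$. As $s\notin J$, we have $t\in[p,q)$. But then $q\in J$, and $\{s,t\}$ crosses an arc of $\T$ joining $q$ to $(z,p)$, a contradiction.

So $J$ is infinite. Apply Lemma~\ref{basic}(c) to $\{p,z\}$. Every point of $J\setminus V$ is joined to a point of $V$, so some $b\in V$ is joined to infinitely many points of $(p,z)$. These accumulate to $z$, and $b$ is regular by Lemma~\ref{basic}(a). Being a limit of arcs of $\T$, the arc $\{b,z\}$ crosses no arc of $\T$, so it lies in $\T$. The same argument on the other side of $z$ gives a point $b'$ with $\{b',z\}\in\T$, and $b'=b$ by Lemma~\ref{basic}(a).
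\end{proof}

Now let $\T$ satisfy (1), (2) and (3), and let $b_z$ be the base of the fountain at $z$. By Lemma~\ref{completion}, the arcs of $\T$ do not cross, and its limit arcs are the $\{b_z,z\}$. A \emph{frame} is a family of pairwise disjoint intervals $[c_z,d_z]\ni z$, containing no base, such that $\{b_z,c_z\}$ and $\{b_z,d_z\}$ are ordinary arcs of $\T$. By (2), the intervals can be taken arbitrarily small. We omit the index $z$ when it is clear.

We call $(c,z)$ and $(z,d)$ the \emph{gaps} of the frame. Only finitely many points of $\Mb$ lie outside the gaps, so the set $W$ of arcs of $\T$ with no endpoint in a gap is finite. Any other arc of $\T$ crosses none of $\{b,c\}$, $\{b,z\}$, $\{b,d\}$. Hence it either joins $b$ to a point of a gap, or lies within $[c,z)$ or within $(z,d]$. We \emph{round} each arc $T$ of $\T$ as follows:
\[
rT=\begin{cases}
T&\text{if }T\in W,\\
\{b,z\}&\text{if }T=\{b,s\}\text{ with }s\in(c,z),\\
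\{b,d\}&\text{if }T=\{b,s\}\text{ with }s\in(z,d),\\
0&\text{otherwise.}
\end{cases}
\]
By (C2), we can choose morphisms $\rho_T:T\to rT$ which are non-zero whenever $rT\ne0$.

\begin{lemma}\label{rounding}
Let $X$ be an arc with no regular endpoint in the intervals of the frame. For every arc $T$ of $\T$, composition with $\rho_T$ is a bijection $\Hom(rT,X)\to\Hom(T,X)$.
\end{lemma}

\begin{proof}
This is clear if $T\in W$. If $rT=0$, then one of the two intervals attached to $T$ in (C2) consists of regular points of $[c,d]$, so $\Hom(T,X)=0$. Otherwise $T=\{b,s\}$ with $s$ in a gap, and passing to $rT$ changes the intervals $[b,s^-)$ and $[s,b^-)$ only by regular points of $[c,d]$. So the two spaces have the same dimension, and the map is onto by (C3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cts}]
Let $\T$ be cluster-tilting. Lemma~\ref{fountain} gives (2). By Lemmas~\ref{fountain} and~\ref{basic}(a), the limit arcs of $\T$ are the $\{b_z,z\}$, so (3) follows from Lemma~\ref{completion}(a). An ordinary arc crossing no arc of $E$ crosses no arc of $\T$ by Lemma~\ref{completion}(b), so it lies in $E$ by Lemma~\ref{basic}(b). This gives (1).

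Conversely, assume (1), (2) and (3). Corollary~\ref{ext} gives $\Ext^1(\T,\T)=0$. An arc outside $\T$ crosses an arc of $E$, by (1) or by Lemma~\ref{completion}(a), so it has extensions with $\T$ in both directions. This proves Definition~\ref{defct}(i). Given an arc $X$, choose a frame small enough for Lemma~\ref{rounding} to apply. Then
\[\bigoplus_{U\in W}\Hom(U,X)\otimes_kU\longrightarrow X\]
is a right $\T$-approximation. Reflecting the disk gives a left one, and approximations of arbitrary objects are obtained by taking direct sums.
\end{proof}

\section{Modules over $\T$}

For the rest of the paper, $\T$ is cluster-tilting. A \emph{module} is a contravariant $k$-linear functor from $\T$ to finite dimensional vector spaces. Its \emph{dimension vector} records the dimensions of its values at the arcs of $\T$. Put $\varphi L=\Hom(-,L)|_\T$. We use the following general fact about cluster-tilting subcategories of triangulated categories.

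\begin{theorem}[{\cite[Corollary 4.4]{KZ}}]\label{KZ}
The functor $\varphi$ induces an equivalence from $\Cb/\T[1]$ to the category of finitely presented modules, which is abelian.
\end{theorem}

Kernels and cokernels in that category are computed pointwise. In particular, finitely generated submodules of finitely presented modules are finitely presented. If $L$ is an arc, then $\varphi L$ is \emph{thin}, meaning that its dimension vector has entries at most $1$. Submodules and quotients of a thin module are determined by their supports.

Given a frame, call a module $F$ \emph{framed} if all maps $F(\rho_T)$ are bijective. By Theorem~\ref{KZ} and Lemma~\ref{rounding}, a finitely presented module is framed for all sufficiently small frames.

\begin{lemma}\label{submodules}
Let $F$ be finitely presented and framed. A submodule of dimension vector $g$ is framed if and only if $g(T)=g(rT)$ for all arcs $T$ of $\T$, where $g(0)=0$. The framed submodules are finitely presented, and restriction to $W$ puts them in order-preserving bijection with the submodules of $F|_W$.
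\end{lemma}

\begin{proof}
For a submodule $G$, the maps $G(\rho_T)$ are injective, which gives the first claim. A framed $G$ is generated by $G|_W$, so it is finitely presented and determined by $G|_W$.

Conversely, let $G$ be generated by a submodule $H$ of $F|_W$, so that $G|_W=H$. We need each $G(\rho_T)$ to be onto. This is clear if $T\in W$ or $rT=0$. Let $T=\{b,s\}$ with $s$ in a gap. If $T$ maps non-trivially to $U\in W$, then $U=\{b,t\}$ with $t\in[s,b^-)$, by Corollary~\ref{ext}(c) and (C2). Since $t$ lies in no gap, the morphism factors through $\rho_T$ by (C3), as required.
\end{proof}

Let $g$ be the dimension vector of a finitely presented submodule of a finitely presented module $F$. Choose a frame for which both modules are framed. By Lemma~\ref{submodules}, all submodules of $F$ of dimension vector $g$ are finitely presented, and they form the usual quiver Grassmannian of $F|_W$ for $g|_W$. We denote this projective variety by $\Gr_g(F)$. A smaller frame gives an isomorphic variety, since the additional subspaces are images of the old ones under the maps $F(\rho_T)$. Every finite set of arcs of $\T$ lies in $W$ for small frames, so this is the variety defined in \cite{PY} by restriction to a large enough finite set.

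\section{Cluster characters}

\subsection{Indices and coindices}

Let $\Lambda$ be the free abelian group on the arcs of $\T$, and write $[T]\in\Lambda$ for the class of $T\in\T$. A right $\T$-approximation of an object $L$ yields a triangle
\begin{equation}\label{indextriangle}
T_1\to T_0\to L\to T_1[1]\qquad\text{with }T_0,T_1\in\T.
\end{equation}
Any such triangle is the sum of the one given by a minimal approximation and a trivial one. So the \emph{index} $\ind L=[T_0]-[T_1]$ is well defined. The \emph{coindex} is $\coind L=-\ind L[-1]$. We put
\[\theta(\varphi L)=\ind L-\coind L=\ind L+\ind L[-1].\]
The right side vanishes on $\T[1]$, so it depends only on $\varphi L$, by Theorem~\ref{KZ}. The next lemma is Palu's \cite{P}. We include a proof, since $\Cb$ is not $2$-Calabi-Yau.

\begin{lemma}\label{additive}
\begin{enumerate}[\rm(a)]
\item If $A\to B\to C\xrightarrow{h}A[1]$ is an exact triangle with $\varphi h=0$, then $\ind B=\ind A+\ind C$.
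\item The function $\theta$ is additive on short exact sequences of finitely presented modules.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take triangles \eqref{indextriangle} for $A$ and $C$. As $\varphi h=0$, the zero morphism $T_0^C[-1]\to T_0^A$ and the morphism $C[-1]\to A$ form a commutative square with the approximations. The $3\times3$ lemma \cite[Proposition 1.1.11]{BBD} gives a triangle $N\to T_0^A\oplus T_0^C\to B\to N[1]$, where $N$ is an extension of $T_1^C$ by $T_1^A$. Such an extension splits.

(b) Lift the monomorphism of the sequence to $f:A\to B$, and let $u:A\to T_1[1]$ come from the triangle \eqref{indextriangle} for $A$. Form the triangle
\[A\xrightarrow{(f,u)}B\oplus T_1[1]\to C\xrightarrow{h}A[1].\]
The map $\varphi f$ is injective, and so is $\varphi(u[1])$, because $\varphi(T_0[1])=0$. Hence $\varphi$ kills both $h[-1]$ and $h$. Thus $\varphi C$ is the cokernel of $\varphi f$, and (a) applies to this triangle and to its shift by $[-1]$. Add the two equalities.
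\end{proof}

\begin{lemma}\label{dimvector}
The element $\theta(F)$ depends only on the dimension vector of $F$. Hence $\theta$ defines a homomorphism on the group generated by the dimension vectors of finitely presented modules.
\end{lemma}

\begin{proof}
Take a frame for which $F$ is framed. The composition factors of $F|_W$ are one dimensional, and Lemma~\ref{submodules} lifts a composition series to a filtration of $F$. A composition factor at $U\in W$ lifts to the quotient $F_U$ of the thin module $\varphi U$ with support $r^{-1}(U)$, which depends only on $U$ and the frame. Therefore $\theta(F)=\sum_U\dim F(U)\,\theta(F_U)$, where $U$ runs over the arcs of $W$ with $F(U)\ne0$. To compare two modules, use a frame suitable for both.
\end{proof}

\subsection{The multiplication and exchange formulas}

Take an indeterminate $x_T$ for each arc of $\T$, and write $x^\lambda$ for the Laurent monomial with exponent $\lambda\in\Lambda$. The \emph{cluster character} of \cite{PY} is
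\[\XT(L)=x^{-\coind L}\sum_g\chi(\Gr_g(\varphi L))\,x^{-\theta(g)},\]
where $\chi$ is the Euler characteristic and $g$ runs over the dimension vectors of finitely presented submodules of $\varphi L$. (The defining display in the arXiv version of \cite{PY} shows a product sign and $\coind\varphi L$. We follow the form used in the proof of the exchange formula there.) We have $\XT(0)=1$ and $\XT(T[1])=x_T$ for an arc $T$ of $\T$. If $\varphi L$ is thin, then each Grassmannian is a point, and
\begin{equation}\label{thin}
\XT(L)=\sum_Gx^{\ind L[-1]-\theta(G)},
\end{equation}
where $G$ runs over the finitely presented submodules of $\varphi L$.

We compute in the commutative semiring of all formal sums of Laurent monomials with coefficients in $\mathbb{N}\cup\{\infty\}$, where $0\cdot\infty=0$. There, products are always defined and monomials are invertible. Proposition~\ref{finite} will show that $\infty$ never occurs in a character, so that all our identities hold between series with integer coefficients, as in \cite{PY}.

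\begin{proposition}\label{multiplication}
The numbers $\chi(\Gr_g(\varphi L))$ are non-negative, and $\XT(L\oplus N)=\XT(L)\XT(N)$ for all objects $L,N$.
\end{proposition}

\begin{proof}
Write $L=L_1\oplus\dots\oplus L_n$ as a sum of arcs. The torus $(k^\times)^n$ acts on $\Gr_g(\varphi L)$ by scaling the summands. Its fixed points are the sums $\bigoplus G_i$ of dimension vector $g$, with $G_i\subseteq\varphi L_i$ finitely presented. There are finitely many of them, since each $G_i$ is determined by its support in $W$. A projective variety with a torus action has the same Euler characteristic as its fixed locus \cite{BB}, so $\chi(\Gr_g(\varphi L))$ counts these sums. By \eqref{thin} and the additivity of $\ind$ and $\theta$, we get $\XT(L)=\prod_i\XT(L_i)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 6.13]{PY}}]\label{exchange}
Let $L,N$ be direct sums of ordinary arcs with $\dim\Ext^1(L,N)=1$, and let
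\[L\to B_1\to N\to L[1],\qquad N\to B_2\to L\to N[1]\]
be the non-split exact triangles. Then $\XT(L\oplus N)=\XT(B_1)+\XT(B_2)$.
\end{theorem}

We first treat the case where one of the two objects lies in $\T[1]$.

\begin{lemma}\label{firstcase}
Let $T$ be an ordinary arc of $\T$, let $L$ be an arc, and let
\[T\xrightarrow{u}L\to B\to T[1],\qquad T[1]\to B'\to L\xrightarrow{v}T[2]\]
be exact triangles with $u,v\ne0$. Then $x_T\XT(L)=\XT(B)+\XT(B')$.
\end{lemma}

\begin{proof}
Let $I$ be the image of $\varphi u$, and let $K$ be the kernel of $\varphi v$. Since $\varphi(T[1])=0$, we have $\varphi B\cong\varphi L/I$ and $\varphi B'\cong K$, and these modules are thin. A submodule $G$ of $\varphi L$ contains $I$ if and only if $G(T)\ne0$. By the duality in Proposition~\ref{model}, a morphism $w:T'\to L$ satisfies $vw=0$ if and only if $wt=0$ for all $t:T\to T'$. So $G\subseteq K$ if and only if $G(T)=0$. The finitely presented submodules of $\varphi L$ thus fall into two classes, indexed by those of $\varphi B$ and by those of $\varphi B'$.

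It remains to compare exponents in \eqref{thin}. Apply Lemma~\ref{additive}(a) to the first triangle and to the shift of the second by $[-1]$. We get
\[\ind L=[T]+\ind B,\qquad \ind B'[-1]=[T]+\ind L[-1].\]
The second equality matches the terms with $G\subseteq K$. The first, together with $\theta(\varphi L)=\theta(I)+\theta(\varphi B)$, gives $\ind B[-1]=[T]+\ind L[-1]-\theta(I)$. As $\theta(G)=\theta(I)+\theta(G/I)$, this matches the terms with $G\supseteq I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exchange}]
Exactly one summand of $L$ crosses exactly one summand of $N$. The other summands split off both triangles, so by Proposition~\ref{multiplication} we may assume that $L$ and $N$ are crossing arcs. For regular points $a\ne b$, put $\langle a,b\rangle=\XT(\{a,b\}[1])$, and put $\langle a,a\rangle=0$. By (C4), we have to prove the Ptolemy relation
\begin{equation}\label{ptolemy}
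\langle a_1,a_3\rangle\langle a_2,a_4\rangle=\langle a_1,a_2\rangle\langle a_3,a_4\rangle+\langle a_1,a_4\rangle\langle a_2,a_3\rangle
\end{equation}
for regular points $a_1,a_2,a_3,a_4$ in cyclic order. This relation is invariant under rotation of the labels, and is trivial if two consecutive points coincide. If $\{a_1,a_3\}$ is an arc of $\T$, it is Lemma~\ref{firstcase}.

We claim that the $a_i$ are vertices of a finite polygon triangulated by ordinary arcs of $\T$. Take a frame whose intervals avoid the $a_i$, and let $P$ be the polygon whose vertices are the regular points outside the gaps. It suffices to show that a diagonal $\delta\notin\T$ of $P$ crosses an arc of $\T$ with endpoints in $P$. By Theorem~\ref{cts}, $\delta$ crosses an ordinary arc $T\in\T$. Suppose that $T$ has an endpoint in a gap. As $\delta$ has no endpoint in $(c,d)$, the arc $T$ cannot lie within $[c,d]$, so it ends at $b$. Then $\delta$ joins $(b,c]$ to $[d,b)$. Since $\delta$ is not the side $\{c,d\}$ of $P$, it crosses $\{b,c\}$ or $\{b,d\}$. This proves the claim.

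We now prove \eqref{ptolemy} for the vertices of any polygon triangulated by ordinary arcs of $\T$, by induction on the number of vertices. We may assume that the $a_i$ are distinct. The triangulation has an ear, that is, three consecutive vertices $s,e,t$ such that $T=\{s,t\}$ is one of its diagonals. If $e$ is none of the $a_i$, we delete it and use induction. Otherwise, we may assume that $e=a_1$. The known cases of \eqref{ptolemy} give
\[x_T\langle a_1,a_i\rangle=\langle a_1,s\rangle\langle t,a_i\rangle+\langle a_1,t\rangle\langle s,a_i\rangle\qquad(i=2,3,4).\]
Each term of \eqref{ptolemy} has exactly one factor $\langle a_1,a_i\rangle$. So $x_T$ times \eqref{ptolemy} is the sum of $\langle a_1,s\rangle$ times the relation for $t,a_2,a_3,a_4$ and $\langle a_1,t\rangle$ times the relation for $s,a_2,a_3,a_4$. Both of these hold by induction, and $x_T$ is invertible.
\end{proof}

We end by checking that the series above have finite coefficients.

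\begin{proposition}\label{finite}
For every object $L$, all coefficients of $\XT(L)$ are finite.
\end{proposition}

\begin{proof}
Fix $\lambda\in\Lambda$ and a frame for which $F=\varphi L$ is framed. We show that $\theta(g)=\lambda$ for only finitely many dimension vectors $g$ of finitely presented submodules $G\subseteq F$.

For a regular point $y\in[c,d)$ joined to $b$ in $\T$, let $y'$ be the next point joined to $b$. No arc of $\T$ crosses $\{y,y'\}$, so this object is zero or lies in $\T$. For $y\ne c$, let $e_y$ be the dimension vector of $\varphi(\{c,y'\}[1])$. It is the indicator function of the arcs $\{b,s\}\in\T$ with $s\in(c,y]$. Writing $[s,t]$ in the next two displays for the class of $\{s,t\}$, we get from (C4) that
\[\ind\{c,y'\}=[c,c']+[b,y']-[b,c'],\qquad\ind(\{c,y'\}[1])=[b,y]-[y,y']-[b,c].\]
Hence
\[\theta(e_y)=\mu_y+\kappa_z,\qquad\text{where }\mu_y=[b,y]+[b,y']-[y,y']\]
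and $\kappa_z$ depends only on the accumulation point.

By (C3), $\rho_{\{b,y\}}$ factors through $\{b,y'\}$. So $F\{b,y'\}\to F\{b,y\}$ is bijective, and $m_y=g\{b,y\}-g\{b,y'\}$ is non-negative. The sum of all the $m_y$, over all gaps, is bounded in terms of $F$. Since $G$ is framed for some smaller frame, $g\{b,y\}=g\{b,z\}$ for $y\in(c,z)$ close to $z$. It follows by telescoping that $g_0=g-\sum_ym_ye_y$ satisfies $g_0(T)=g_0(rT)$ for all $T$. The entries of $g_0$ are bounded in terms of $F$, so $g_0$ lies in a finite set.

The equation $\theta(g)=\lambda$ therefore leaves finitely many possibilities for $\sum_ym_y\mu_y$. The coefficient of $\{b,y\}$ in this sum is at least $m_y$. So there are finitely many possibilities for the family $(m_y)$, and hence for $g$.
\end{proof}

\end{document}
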